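\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Nm}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The uniform Littlewood conjecture for three Laurent series]
{Disproof of the uniform Littlewood conjecture for three Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform Littlewood conjecture (ULC) of Bandi, Fregoli and Kleinbock is known
to fail for two variables. For three variables the relevant diagonal group has
rank two, as in Littlewood's own problem, and Schleischitz asked whether
counterexamples still exist. We prove that they do over $k((1/t))$, for every
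finite field $k$ whose cardinality is a cube prime to $3$, and that they form a
residual set. The same follows for the dual problem. We also disprove ULC for
real $2\times2$ matrices. The main construction rests on three elements of
constant norm and sum zero in a cubic division algebra, together with Weil's
bound for character sums.
\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: Littlewood conjecture, uniform approximation, function fields,
digital Kronecker sequences\\
Math Subject Classification 2020: 11J13, 11J61, 11K38}

\section{On the uniform Littlewood conjecture in three variables}\label{intro}

Littlewood conjectured that $\liminf_{q\to\infty}q\Vert q\xi\Vert\,\Vert
q\zeta\Vert=0$ for all real $\xi,\zeta$. Bandi, Fregoli and
Kleinbock~\cite[Question~1.11]{bfk} proposed a uniform version, ULC, for
$m\times n$ matrices. For a column of $m\ge2$ numbers it reads
\begin{equation}\label{eq:ulc}
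\lim_{Q\to\infty}Q\min_{0<|q|\le Q}\Vert q\xi_1\Vert\cdots\Vert q\xi_m\Vert=0,
\end{equation}
and they proved this almost everywhere. Schleischitz~\cite{sch} showed that for
$m=2$ it fails on a residual set. Moshchevitin~\cite{mos} found a simpler proof,
Shulga~\cite{shu} obtained exceptions of Hausdorff dimension at least $3/2$, and
Neckrasov, Wu and Yang~\cite{nwy} proved that the exceptions are hyperplane
absolute winning. All of these results concern two variables. The next case is
\cite[Problem~3]{sch}.

\begin{problem}[Schleischitz]\label{P1}
Does \eqref{eq:ulc} have exceptions when $m=3$?
\end{problem}

This is a problem of a different kind. An exception to \eqref{eq:ulc} produces
orbit pieces of the group of matrices $\mathrm{diag}(1,a_1,\ldots,a_m)$ of
determinant one which stay in a fixed compact set of lattices. For $m=2$ the
pieces are long segments of a flow, and flows have many bounded orbits. For $m=3$
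they are large triangles in a group of rank two. Bounded orbits in higher rank
are subject to strong rigidity phenomena, on which the main results about
Littlewood's conjecture are based~\cite{csd,ekl}.

We answer Problem~\ref{P1} over function fields. Let $k$ be a finite field,
$R=k[t]$ and $K=k((1/t))$. Write $|\xi|=(\#k)^{\deg\xi}$, so that $|t|=\#k$, and
let $\Vert\xi\Vert$ be the distance from $\xi\in K$ to $R$. The parameter $Q$
runs through the powers of $|t|$.

\begin{theorem}\label{T1}
Assume that $\#k$ is a cube prime to $3$. Then ULC for three variables is false
over $K$. More precisely,
\[
\Theta:=\Big\{(\xi_0,\xi_1,\xi_2)\in K^3:\ \limsup_{Q\to\infty}\,
Q\min_{q\in R,\ 0<|q|\le Q}
\Vert q\xi_0\Vert\,\Vert q\xi_1\Vert\,\Vert q\xi_2\Vert\ge|t|^{-31}\Big\}
\]
is a dense $G_\delta$ subset of $K^3$.
\end{theorem}

\begin{remark}
The theorem applies to $\mathbb F_8,\mathbb F_{64},\mathbb F_{125},\ldots$, hence
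in every characteristic other than $3$. The exponent $31$ has not been optimized.
We do not settle Problem~\ref{P1} for real numbers, see \S~\ref{open}.
\end{remark}

The Liouville series form a residual subset of $K$. So by Baire's Theorem a
residual set of triples satisfies the ordinary Littlewood conjecture but not the
uniform one, and both parts of \cite[Question~1.11]{bfk} have a negative answer
over $K$ for $(m,n)=(3,1)$.

Let us recall what is known over function fields. Davenport and Lewis~\cite{dl}
disproved Littlewood's conjecture for infinite $k$. For finite $k$ it is open,
see~\cite{hof}. Its $t$-adic variant was disproved by Adiceam, Nesharim and
Lunnon~\cite{anl} in characteristic $3$, and by Lai and Sprang~\cite{ls} in all
odd characteristics. Huang and Shi~\cite{hs} constructed bounded non-closed
diagonal orbits in dimension four. Over the reals, Wang and Wei~\cite{ww}
recently found bounded orbits of the above group with inhomogeneous closure, by
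deforming the direct sum of $\mathbb Z$ and the lattice of a number field. None
of these works addresses ULC. As far as we know, Theorem~\ref{T1} gives the first
exceptions to \eqref{eq:ulc} with $m\ge3$ over any local field.

The proof has two parts. In the first, we start from a solution of a norm
equation in $R$ and write down three matrices in $\mathrm{GL}_3(R)$ with sum
zero. Their quotients generate cubic fields similar to Shanks' simplest cubic
fields~\cite{sha}. They also lie in a fixed division algebra, and this bounds the
product of their eigenforms from below, uniformly in the solution. The bound is
an explicit form of the classical cocompactness of unit groups of division
algebras; comparing a short vector with its Galois conjugates is also the idea
behind~\cite{ls}. We then add a fourth coordinate and split it off in three
different ways, one for each corner of the triangle. This gives a triple that
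satisfies the required inequality for one value of $Q$. In the second part we
show that the resulting triples are dense. For this we compute them explicitly
and vary the solution of the norm equation one prime at a time.

\section{The dual problem}

For $h=(h_i)$ write $\Pi_+(h)=\prod_i\max\{1,|h_i|\}$. Transference extends
Theorem~\ref{T1} to the case $(m,n)=(1,3)$.

\begin{corollary}\label{dual}
For every $\xi\in\Theta$ there are arbitrarily large $Q$ such that
\[
\Vert h_0\xi_0+h_1\xi_1+h_2\xi_2\Vert\ge|t|^{-30}Q^{-1}
\qquad\text{for all }h\in R^3\setminus\{0\}\text{ with }\Pi_+(h)\le|t|^{-93}Q.
\]
\end{corollary}

\begin{proof}
Take $Q=|t|^a$ for which the expression in Theorem~\ref{T1} is at least
$|t|^{-31}$. Given $h$, choose integers $a_i$ with sum $a$ and
$|t|^{a_i}\ge|t|^{31}\max\{1,|h_i|\}$. The vectors
\[
\big(t^{-a}q,\ t^{a_0}(q\xi_0-p_0),\ t^{a_1}(q\xi_1-p_1),\
t^{a_2}(q\xi_2-p_2)\big),\qquad q,p_i\in R,
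\]
form a unimodular lattice. A non-zero vector of maximum norm $\lambda<1$ has
$0<|q|\le Q$, so $\lambda^3\ge|t|^{-31}$ and $\lambda\ge|t|^{-10}$. By
Mahler~\cite{mah}, the four successive minima have product $1$, and the first
minimum of the dual lattice is the reciprocal of the last of them. It is
therefore at least $|t|^{-30}$. For $p\in R$, the dual vector
$(t^a(p+\sum h_i\xi_i),-t^{-a_0}h_0,-t^{-a_1}h_1,-t^{-a_2}h_2)$ can reach this
norm only in its first coordinate.
\end{proof}

\begin{remark}
Let $m=a+30$ and let $n_i\ge0$ have sum at most $m-123$. By the corollary, the
first $n_i$ digits of the fractional parts of $q\xi_i$, $i=0,1,2$, are linearly
independent functions on $\{q\in R:\deg q<m\}$. In the language of~\cite{ln}, the
first $(\#k)^m$ points of the digital Kronecker sequence of $\xi$ form a
$(123,m,3)$-net for infinitely many $m$.
\end{remark}

\section{A related observation on real matrices}

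The remaining case of rank two is $(m,n)=(2,2)$. It has a product structure, and
is much easier even over $\mathbb R$. Write $Y_1,Y_2$ for the rows of a matrix $Y$.

\begin{theorem}
For some $c>0$, a residual set of real $2\times2$ matrices $Y$ satisfies
\[
\limsup_{T\to\infty}\ T\min_{q\in\mathbb Z^2\setminus\{0\},\ \Pi_+(q)\le T}
\Vert Y_1q\Vert\,\Vert Y_2q\Vert\ge c.
\]
\end{theorem}

\begin{proof}
As in~\cite{sch}, we use the following consequence of
\cite[Theorem~1.8]{bk}. There are an integer $m$ and a sequence of primes $N$
along which the number of $a\in(0,N)$ such that $a/N$ has all partial quotients
at most $m$ tends to infinity. Each such $a$ satisfies $|h|\,\Vert
ha/N\Vert\ge(m+2)^{-1}$ for $0<|h|<N$. For two such numerators $a,b$ and
$N\nmid r$, let
\[
Y\equiv\frac rN\begin{pmatrix}1&b\\a&ab\end{pmatrix}\pmod 1,
\qquad T=\frac N{m+3}.
\]
If $q\ne0$ and $\Pi_+(q)\le T$, then $N\nmid q_1+bq_2$ by the property of $b$.
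The property of $a$ then gives $T\Vert Y_1q\Vert\,\Vert Y_2q\Vert>c:=(m+3)^{-2}$.
For fixed $T$ this is an open condition on $Y$.

Given $H$ and large $N$, choose $a$ so that $N\nmid h+h'a$ whenever
$0<\max\{|h|,|h'|\}\le H$. Then choose $b$ so that
$N\nmid h_0+h_1a+(h_2+h_3a)b$ whenever $0<\max|h_i|\le H$. Each step excludes at
most $(2H+1)^4$ values. Letting $H\to\infty$, Weyl's criterion shows that the
matrices $Y$ become equidistributed modulo $1$ as $r$ varies. The claim follows
from Baire's Theorem.
\end{proof}

\section{Proof of Theorem~\ref{T1}: The two main lemmas}\label{main}

From now on $k$ is as in Theorem~\ref{T1}, and $k_0$ is its subfield with
$[k:k_0]=3$. A generator $\sigma$ of $\mathrm{Gal}(k/k_0)$ acts on the
coefficients of elements of $K$, and we put $\Nm(z)=z\cdot\sigma z\cdot\sigma^2z$.
A prime is a monic irreducible element of $R$. For a prime $\pi$ and $H$ in the
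$\pi$-adic completion of $k(t)$, let $[H]_\pi\in R[1/\pi]/R\subseteq K/R$ be the
polar part of $H$. For $0\ne z\in R$ we write $[H]_z=\sum_{\pi\mid z}[H]_\pi$.
Modulo $R$, a rational function is the sum of all its polar parts.

To polynomials $x,y\in R$ of the same degree $\ell\ge1$ we attach
\[
(x_0,x_1,x_2)=(x,\ t\,\sigma x,\ \sigma^2x),\qquad
(y_0,y_1,y_2)=(y,\ (1-t)\sigma y,\ \sigma^2y).
\]
We call $(x,y)$ an \emph{admissible pair} of degree $\ell$ if
\begin{gather}
x_0x_1x_2+y_0y_1y_2=t\,\Nm(x)+(1-t)\Nm(y)=1,\label{C1}\tag{C1}\\
\text{every prime factor of $x_2$ divides $x_1$, and every prime factor of $y_2$
divides $y_0$.}\label{C2}\tag{C2}
\end{gather}
By \eqref{C1} each $x_i$ is coprime to each $y_j$. So for power series
$f=\sum_{j\ge0}f_jZ^j$ and $f^*=\sum_{j\ge0}f_j^*Z^j$ with coefficients in $k^3$,
condition \eqref{C2} allows us to define
\begin{equation}\label{eq:hat}
\hat\xi(x,y)=\Big[\frac{y_1}{x_2}\,f\Big(\frac{x_1}{y_0}\Big)\Big]_{x_2}
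+\Big[\frac{x_0}{y_2}\,f^*\Big(\frac{y_0}{x_1}\Big)\Big]_{y_2}\ \in K^3/R^3.
\end{equation}
We will need the non-degeneracy condition
\begin{equation}\label{C3}\tag{C3}
f_2,f_3,f_1^*\text{ is a basis of }k^3,\qquad
f_j\in kf_2+kf_3\ \text{ for all }j\ge0.
\end{equation}

\begin{lemma}\label{L1}
There are a generator $\sigma$ and series $f,f^*$ satisfying \eqref{C3} with the
following property. For every admissible pair of degree $\ell$ there is
$\xi\in K^3$, at distance at most $|t|^{-3\ell-1}$ from $\hat\xi(x,y)$ modulo
$R^3$, such that
\begin{equation}\label{eq:goal}
Q\min_{0<|q|\le Q}\Vert q\xi_0\Vert\,\Vert q\xi_1\Vert\,\Vert q\xi_2\Vert
\ge|t|^{-31}
\end{equation}
holds for $Q=|t|^{6\ell-4}$.
\end{lemma}

\begin{lemma}\label{L2}
If $f,f^*$ satisfy \eqref{C3}, then every ball in $K^3/R^3$ contains
$\hat\xi(x,y)$ for admissible pairs of arbitrarily large degree.
\end{lemma}

\section{Proof of Lemma~\ref{L1}}\label{proofL1}

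\subsection{Constants and the series $f,f^*$}

Let
\[
S(Z)=(1+2Z)(1+Z+Z^2)^2+Z^4(2+Z)(1-Z)^2,
\]
a monic polynomial of degree $7$.

\begin{proposition}\label{const}
We can choose $\sigma$ and $g_0\in k$ so that the conjugates $g_i=\sigma^ig_0$
are distinct and non-zero, and
\[
g_0+g_1+g_2=0,\qquad\Delta:=g_0^2+g_0g_1+g_1^2\ne0,\qquad S(g_1/g_0)\ne0.
\]
\end{proposition}

\begin{proof}
Fix $\sigma$. On the non-zero elements of trace zero, $r=g_1/g_0$ takes $\#k_0+1$
values, one for each $k_0$-line. At least $\#k_0-1$ of them have $\Delta\ne0$.
These lie outside $k_0$, because $r\in k_0$ would give $g_2=r^2g_0$ and
$1+r+r^2=0$. In particular the $g_i$ are distinct. Moreover $\sigma r=-1-1/r$, so
the two generators lead to disjoint sets of values. If $\#k_0\ge5$ we have at
least eight values, and one is not a root of $S$. If $\#k_0\in\{2,4\}$, then with
the conjugates we have at least six values, all cubic over $k_0$. If all were
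roots of $S$, the seventh root would lie in $\mathbb F_2$. But $S(0)=1$ and
$S(1)=27$.
\end{proof}

The indices of the $g_i$, of the vectors below, and of coordinates in $K^3$ are
taken modulo~$3$. Note that $\Delta=g_i^2-g_{i+1}g_{i+2}$ for each $i$. Define
the non-zero constants
\[
d=g_0g_1g_2,\qquad E=(g_0-g_1)(g_0-g_2),\qquad b=d(g_1-g_2),\qquad
c=g_0(g_1-g_2)\Delta
\]
and the vectors
\begin{gather*}
\alpha_0=(g_0,g_1,g_2),\qquad\alpha_1=(g_1,g_2,g_0),\qquad\alpha_2=(g_2,g_0,g_1),\\
\beta_0=(g_2,g_1,g_0),\qquad\beta_1=(g_0,g_2,g_1),\qquad\beta_2=(g_1,g_0,g_2),\\
u=(-g_0-g_1g_2/g_0,\ g_0,\ g_1g_2/g_0),\qquad\delta=(1,0,0).
\end{gather*}
Thus $\sigma\alpha_i=\alpha_{i+1}$ and $\sigma\beta_i=\beta_{i+1}$. We write
$\gamma(j)$ for the entries of a vector $\gamma$. Products and quotients of
vectors are taken entrywise, and $\ip{\gamma}{\gamma'}=\sum_j\gamma(j)\gamma'(j)$.

The vectors $\alpha_i,\beta_i,u$ have entry sum zero. For two such vectors,
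$\gamma\wedge\gamma'=\gamma(j)\gamma'(j+1)-\gamma(j+1)\gamma'(j)$ does not depend
on $j$. If $\beta$ is one of the $\alpha_i$ or $\beta_i$, and $\gamma,\gamma'$
have entry sum zero, then
\begin{equation}\label{eq:ev}
\ip{1/\beta}{\gamma\gamma'}=-(\beta\wedge\gamma)(\beta\wedge\gamma')/d.
\end{equation}
Indeed, both sides are symmetric bilinear forms which vanish for $\gamma=\beta$
and agree for $\gamma=\gamma'=(0,1,-1)$. We have
$\beta_i\wedge\beta_{i+1}=-\alpha_i\wedge\alpha_{i+1}=\Delta$, and each
$\alpha_i$ agrees with each $\beta_j$ in exactly one entry. So no two of these
six vectors are proportional. Further,
\begin{gather*}
\beta_1\wedge\alpha_1=g_2(g_0-g_1),\qquad
\beta_2\wedge\alpha_1=\alpha_2\wedge u=g_1(g_2-g_0),\\
\beta_1\wedge u=g_1^2(g_0-g_2)/g_0,\qquad\beta_2\wedge u=g_2(g_1-g_0).
\end{gather*}
In particular
\[
u=u'\alpha_2+u''\beta_2\qquad\text{with }u',u''\in k^\times.
\]

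Put $D_Z=\beta_0-Z\alpha_1$ and $G_Z=c\delta-g_2^2uD_Z$, and let
\[
r_1=\frac{g_2(g_1-g_0)}{\Delta},\qquad r_2=\frac{g_2^2E}{\Delta^2},\qquad
\kappa=\frac{g_2^2(g_0-g_2)}{g_0^2}.
\]
From \eqref{eq:ev} we obtain
\begin{align*}
\ip{1/\beta_1}{\beta_2D_Z}&=\Delta^2(1-r_1Z)/d,&
\ip{1/\beta_2}{\beta_2D_Z}&=0,\\
\ip{1/\beta_1+1/\beta_2}{G_Z}&=\kappa\Delta(1-r_1Z),&
\ip{1/\beta_2}{G_Z}&=\Delta^2(1-r_2Z)/g_0.
\end{align*}
Hence the series
\[
\theta(Z)=\sum_{j\ge0}\theta_jZ^j
=\frac d{\Delta^2}\cdot\frac{1/\beta_1+1/\beta_2}{1-r_1Z}
-\frac{d\kappa g_0}{\Delta^3}\cdot\frac{1/\beta_2}{1-r_2Z}
\]
satisfies
\begin{equation}\label{eq:theta}
\ip\theta{\beta_1\beta_2}=0,\qquad\ip\theta{\beta_2D_Z}=1,\qquad\ip\theta{G_Z}=0.
\end{equation}
These identities use no relation between the $g_i$ other than $g_0+g_1+g_2=0$, so
we may interchange $g_1$ and $g_2$ in them. This swaps
$\alpha_0\leftrightarrow\beta_1$, $\alpha_1\leftrightarrow\beta_0$ and
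$\alpha_2\leftrightarrow\beta_2$, fixes $u$, and changes the sign of $c$. It
turns $\theta$ into a series $\theta^*$ such that, with $D_Z^*=\alpha_1-Z\beta_0$,
\begin{equation}\label{eq:thetastar}
\ip{\theta^*}{\alpha_0\alpha_2}=0,\qquad\ip{\theta^*}{\alpha_2D_Z^*}=1,\qquad
\ip{\theta^*}{c\delta+g_1^2uD_Z^*}=0.
\end{equation}
We define $f=-u'\theta$ and $f^*=-u''\theta^*$.

Let us check \eqref{C3}. All $\theta_j$ lie in the plane spanned by $1/\beta_1$
and $1/\beta_2$, which is the orthogonal complement of $\beta_1\beta_2$. The
numbers $r_1,r_2$ are non-zero, and $r_2/r_1-1=g_0(g_1-g_2)/\Delta\ne0$. So
$\theta_2,\theta_3$ span this plane. Next, from
\[
\ip{1/\beta_1}{\alpha_0\alpha_2}=\frac{(g_2-g_0)(g_2-g_1)}{g_2},\qquad
\ip{1/\beta_2}{\alpha_0\alpha_2}=\frac{(g_1-g_0)(g_1-g_2)}{g_1}
\]
we get
\[
\ip{\theta_1}{\alpha_0\alpha_2}
=r_1\frac{g_0^2(g_1-g_2)^2}{\Delta^2}+r_2\frac{g_2^3E(g_1-g_2)}{\Delta^3}
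=\frac{g_0^7g_2(g_1-g_2)(g_0-g_1)}{\Delta^5}\,S(g_2/g_0).
\]
Interchanging $g_1,g_2$ and using Proposition~\ref{const} gives
$\ip{\theta_1^*}{\beta_1\beta_2}\ne0$. This proves \eqref{C3}.

\subsection{Three matrices with sum zero}

Fix an admissible pair of degree $\ell$. The polynomials $x_1,y_1$ have degree
$\ell+1$, and the other four have degree $\ell$. Put
\[
A=|x_0x_1x_2|=|t|^{3\ell+1},\qquad
U_j=\begin{pmatrix}
x_0\alpha_0(j)&y_0\beta_0(j)&0\\
0&x_1\alpha_1(j)&y_1\beta_1(j)\\
y_2\beta_2(j)&0&x_2\alpha_2(j)
\end{pmatrix}.
\]
Then $U_0+U_1+U_2=0$, and $\det U_j=d$ by \eqref{C1}. With
$D=x_1\alpha_1-y_0\beta_0$, define
\[
F_0=x_2\alpha_2D,\qquad F_1=x_0x_2\alpha_0\alpha_2+y_1y_2\beta_1\beta_2,\qquad
F_2=-y_2\beta_2D.
\]
Let $\lambda_0,\lambda_1,\lambda_2$ be the columns of the matrix with rows
$F_0,F_1,F_2$. Their entries have degree at most $2\ell+1$, and \eqref{C1} gives
\begin{equation}\label{eq:lambda}
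U_j\lambda_j=(d,d,0)^{T}\qquad(j=0,1,2).
\end{equation}
Expand $\det(F_0,F_1,F_2)$ into monomials in the $x_i,y_i$. The only one of top
degree in $t$ is $x_1^2x_2y_1y_2^2$, with coefficient
$-\det(\alpha_2\alpha_1,\beta_1\beta_2,\beta_2\alpha_1)$. This is non-zero: the
first and third vectors span the orthogonal complement of $1/\alpha_1$, which by
\eqref{eq:ev} does not contain the second. Hence
\begin{equation}\label{eq:detl}
|\det(\lambda_0,\lambda_1,\lambda_2)|=|t|^{6\ell+3}=|t|A^2.
\end{equation}

\begin{proposition}\label{forms}
There are linear forms $w_0,w_1,w_2$ on $K^3$ and $\varepsilon_i\in K$ with
$|\varepsilon_i|=A^{-1}$ such that
\begin{equation}\label{eq:wl}
w_i(\lambda_i)=1/\varepsilon_i,\qquad w_i(\lambda_{i+1})=1,\qquad
w_i(\lambda_{i+2})=-1/(1+\varepsilon_i),
\end{equation}
and
\begin{equation}\label{eq:prod}
|w_0(\nu)w_1(\nu)w_2(\nu)|\ge|t|^{-4}A\qquad\text{for all }\nu\in R^3\setminus\{0\}.
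\end{equation}
\end{proposition}

\begin{proof}
Let $X_i=U_{i+1}^{-1}U_i$. We have
$\det(ZU_{i+1}-U_i)=x_0x_1x_2P_\alpha(Z)+y_0y_1y_2P_\beta(Z)$, where
\[
P_\alpha(Z)=\prod_l\big(Z\alpha_l(i+1)-\alpha_l(i)\big),\qquad
P_\beta(Z)=\prod_l\big(Z\beta_l(i+1)-\beta_l(i)\big).
\]
These are distinct cubics over $k_0$. Both have leading coefficient $d$, the
value $-d$ at $0$, and the value $d$ at $-1$. By \eqref{C1}, the determinant is
therefore $P_\beta(Z)$ plus a non-zero constant multiple of $x_0x_1x_2Z(Z+1)$.
Its Newton polygon shows that exactly one root $\varepsilon_i$ has absolute value
$A^{-1}$. This root is simple, lies in $K$, and is fixed by $\sigma$.

Choose $w_i\ne0$ with $w_iX_i=\varepsilon_iw_i$. By \eqref{eq:lambda} we have
$X_i\lambda_i=\lambda_{i+1}=-(1+X_i)\lambda_{i+2}$. Since the $\lambda_j$ form a
basis, $w_i(\lambda_{i+1})\ne0$, and scaling $w_i$ gives \eqref{eq:wl}. The
matrix $(w_i(\lambda_j))$ has determinant of absolute value $A^3$, so by
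\eqref{eq:detl}
\begin{equation}\label{eq:detw}
|\det(w_0,w_1,w_2)|=A/|t|.
\end{equation}

Now consider the $\sigma$-semilinear maps of $K^3$ given by
\[
\tau\nu=\big((1-t)\sigma\nu_2,\ (1-t)\sigma\nu_0,\ t\,\sigma\nu_1\big),\qquad
\tau'\nu=\big((1-t)\sigma\nu_2,\ t(1-t)\sigma\nu_0,\ \sigma\nu_1\big).
\]
The definition of the $x_i,y_i$ gives $U_j\tau=\tau'U_j$ for all $j$, so $\tau$
commutes with each $X_i$. Also $\tau^3=t(1-t)^2$. As $\varepsilon_i$ is a simple
eigenvalue fixed by $\sigma$, we have $w_i(\tau\nu)=s_i\,\sigma(w_i(\nu))$ for
some $s_i\in K$. Iterating gives $\Nm(s_i)=t(1-t)^2$, hence $|s_i|=|t|$.

For $0\ne\nu\in R^3$, the $k(t)$-span of $\nu,\tau\nu,\tau^2\nu$ is stable under
$\tau$. Let $r$ be its dimension. The action of $\tau$ on its top exterior power
shows that $(t(1-t)^2)^r$ is the norm of an element of $k(t)$. The $t$-adic
valuation of a norm is divisible by $3$, so $r=3$. Thus
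$\det(\nu,\tau\nu,\tau^2\nu)$ is a non-zero polynomial, and \eqref{eq:detw} yields
\[
A/|t|\le\big|\det\big(w_i(\tau^l\nu)\big)_{0\le i,l\le2}\big|
\le|t|^3|w_0(\nu)w_1(\nu)w_2(\nu)|.\qedhere
\]
\end{proof}

\subsection{A lattice of rank four}

Consider the row vector
\[
\varphi=(\varphi_0,\varphi_1,0)=\big(g_1(g_1-g_0)/g_0,\ g_2(g_0-g_2)/g_0,\ 0\big).
\]
By \eqref{eq:lambda} we have $\varphi U_j\lambda_j=d(\varphi_0+\varphi_1)=-2b$. Put
\[
F_3=(\varphi U_2\lambda_0-b,\ b,\ -b),\qquad e_j=(\lambda_j,F_3(j))\in R^4.
\]
For $z=(\nu,m)\in K^3\times K$ define
\[
m_0(z)=m,\qquad m_1(z)=m-\varphi U_2\nu,\qquad m_2(z)=m+\varphi U_1\nu.
\]
These forms map $R^4$ to $R$, and $m_i(z)-m_{i+1}(z)=\varphi U_{i+2}\nu$ for all
$i$. It follows that
\begin{equation}\label{eq:me}
m_i(e_{i+1})=b,\qquad m_i(e_{i+2})=-b,\qquad|m_i(e_i)|=|t|A.
\end{equation}
For the last claim, note that $m_i(e_i)=\varphi U_{i+2}\lambda_i-b$ is a
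$k$-linear combination of $1$, $x_0x_1x_2$, $x_0x_2y_0$, $y_0y_1y_2$ and
$x_1y_1y_2$. Only the last of these has degree $3\ell+2$, the others have smaller
degree, and its coefficient is $\pm\varphi_1\beta_2(i)(\alpha_1\wedge\beta_1)\ne0$.

The next proposition completes $e_0,e_1,e_2$ to a basis of $R^4$. It is the
source of formula \eqref{eq:hat}.

\begin{proposition}\label{basis}
Let $z^\flat=(u''/y_2,\,0,\,u'/x_2,\,0)$, and let $\hat\xi\in k(t)^3$ represent
$\hat\xi(x,y)$. Then
\[
\det(e_0,e_1,e_2,z^\flat)=bc,\qquad z^\sharp:=z^\flat+\sum_j\hat\xi_je_j\in R^4.
\]
\end{proposition}

\begin{proof}
Let $B=g_1^2x_0x_2+g_2^2y_1y_2$. We first show that
\begin{equation}\label{eq:F3}
F_3=c\delta+(g_1^2y_0-g_2^2x_1)F_1+BuD.
\end{equation}
Put $\gamma=d/(\alpha_1\beta_0)=u+(E/g_0)\delta$. The first two rows of
\eqref{eq:lambda} say that
\begin{equation}\label{eq:F1}
y_0F_1=d/\beta_0-x_0x_2\gamma D,\qquad x_1F_1=d/\alpha_1+y_1y_2\gamma D.
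\end{equation}
Hence $(g_1^2y_0-g_2^2x_1)F_1=(c,b,-b)-B\gamma D$, and the right hand side of
\eqref{eq:F3} equals $(2c-EBD(0)/g_0,\,b,\,-b)$. On the other hand, by
\eqref{eq:F1} the first two entries of $U_2\lambda_0$ are
\[
g_0^2g_1+(g_2^2-g_0^2)x_0x_2D(0),\qquad g_0^2g_2+(g_0^2-g_1^2)y_1y_2D(0).
\]
Applying $\varphi$ gives $\varphi U_2\lambda_0-b=2c-EBD(0)/g_0$, which proves
\eqref{eq:F3}.

Expanding along the last column and using $u=u'\alpha_2+u''\beta_2$ and
\eqref{eq:F3}, we find
\[
\det(e_0,e_1,e_2,z^\flat)=\det(F_1,uD,F_3)=c\det(F_1,\gamma D,\delta).
\]
By \eqref{eq:F1},
\[
y_0\det(F_1,\gamma D,\delta)=\det(d/\beta_0,\gamma D,\delta)
=d\big(g_2D(2)/g_0-D(1)\big)=by_0.
\]
This is the first claim.

The vector $z^\sharp$ is clearly integral at all primes not dividing $x_2y_2$.
Let $\pi\mid x_2$ and $\rho=x_1/y_0$. In the $\pi$-adic integers we have
$y_0y_1y_2\equiv1$ modulo $x_2$, and so
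\[
F_0\equiv0,\quad F_1\equiv y_1y_2\beta_1\beta_2,\quad
y_1F_2\equiv\beta_2D_\rho,\quad F_3\equiv G_\rho+(g_1^2y_0-g_2^2x_1)F_1.
\]
By \eqref{eq:theta}, the four numbers $\ip{y_1f(\rho)}{F_l}$ are congruent to
$0,0,-u',0$. Thus the polar part of $\sum\hat\xi_je_j$ at $\pi$ cancels that of
$z^\flat$. If $\pi\mid y_2$, put $\rho=y_0/x_1$ instead. Modulo $y_2$ we then have
\[
x_0F_0\equiv\alpha_2D^*_\rho,\quad F_1\equiv x_0x_2\alpha_0\alpha_2,\quad
F_2\equiv0,\quad F_3\equiv c\delta+g_1^2uD^*_\rho+(g_1^2y_0-g_2^2x_1)F_1.
\]
By \eqref{eq:thetastar}, the numbers $\ip{x_0f^*(\rho)}{F_l}$ are congruent to
$-u'',0,0,0$, and the polar parts cancel again.
\end{proof}

\subsection{The triple $\xi$}

Let $\omega(z)=\det(e_0,e_1,e_2,z)/(bc)$ and $v=(0,0,0,1)$. Then
$\omega(z^\sharp)=1$, and $|\omega(v)|=|t|A^2$ by \eqref{eq:detl}. For $z=(\nu,m)$ put
\[
W_i(z)=w_i(\nu)-m_i(z)/b.
\]
Comparing \eqref{eq:wl} with \eqref{eq:me} gives the cancellation on which the
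construction depends:
\begin{equation}\label{eq:W}
|W_i(e_i)|=|t|A,\qquad W_i(e_{i+1})=0,\qquad|W_i(e_{i+2})|=A^{-1}.
\end{equation}
Since $|W_i(v)|=1$, the system $\sum_jv_jW_i(e_j)=W_i(v)$, $i=0,1,2$, has a
solution with $|v_j|\le(|t|A)^{-1}$. The vector $e=(v-\sum v_je_j)/\omega(v)$
satisfies
\begin{equation}\label{eq:e}
\omega(e)=1,\qquad W_i(e)=0,\qquad|m_i(e)|\le|t|^{-1}A^{-2}.
\end{equation}
We define $\xi\in K^3$ by
\[
z^\sharp=e+\sum_j\xi_je_j.
\]
The first three coordinates of this equation read
\[
\sum_j\big(\xi_j-\hat\xi_j-v_j/\omega(v)\big)\lambda_j=(u''/y_2,\,0,\,u'/x_2)^T.
\]
By Cramer's rule and \eqref{eq:detl}, the coefficients on the left have absolute
value at most $|t|^{-\ell+2(2\ell+1)-(6\ell+3)}=A^{-1}$. So
$|\xi_j-\hat\xi_j|\le|t|^{-3\ell-1}$, as required.

It remains to prove \eqref{eq:goal}. Assume first that $0<|q|\le A^2$ and that
$q\xi_j=p_j+L_j$ with $p_j\in R$ and $|L_j|\le|t|^{-3}$ for all $j$. Consider
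\[
z=(\nu,m)=qz^\sharp-\sum_jp_je_j=qe+\sum_jL_je_j\in R^4.
\]
We have $\nu\ne0$, since otherwise $q=\omega(z)=m\,\omega(v)$ would be zero or
larger than $A^2$. By \eqref{eq:me} and \eqref{eq:e}, the polynomial $m_i(z)$
differs from $m_i(e_i)L_i$ by an element of absolute value less than $1$. Hence
$|m_i(z)|\le|t|A|L_i|$. Together with \eqref{eq:W} and \eqref{eq:e} this gives
\[
|w_i(\nu)|=|W_i(z)+m_i(z)/b|\le|t|A\max\{|L_i|,\ |t|^{-4}A^{-2}\}.
\]
Now \eqref{eq:prod} implies
\[
\prod_i\max\{|L_i|,\ |t|^{-4}A^{-2}\}\ge|t|^{-7}A^{-2}.
\]
Each factor is at most $|t|^{-3}$. If one of them were $|t|^{-4}A^{-2}$, the
product would be at most $|t|^{-10}A^{-2}$. We conclude that
$|L_0L_1L_2|\ge|t|^{-7}A^{-2}$.

Finally let $0<|q|\le Q=|t|^{-6}A^2=|t|^{6\ell-4}$ be arbitrary. The conditions
$\Vert hq\xi_j\Vert\le|t|^{-3}$, $j=0,1,2$, are six linear equations in the
coefficients of $h\in R$. They have a solution $h\ne0$ of degree at most $6$. The
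previous paragraph applies to $hq$, so
\[
\prod_j\Vert q\xi_j\Vert\ge|t|^{-18}\prod_j\Vert hq\xi_j\Vert
\ge|t|^{-25}A^{-2}=|t|^{-31}Q^{-1}.
\]
Lemma~\ref{L1} is proved.

\section{Proof of Lemma~\ref{L2}}\label{proofL2}

\subsection{Preparatory results}

For a finite field $\mathbb F$, a non-zero $\mathfrak m\in\mathbb F[t]$ and
$M\ge1$, let
\[
\mathcal G(\mathbb F,\mathfrak m,M)=(\mathbb F[t]/\mathfrak m)^\times\times
\big(1+t^{-1}\mathbb F[[1/t]]\big)\big/\big(1+t^{-M}\mathbb F[[1/t]]\big).
\]
The \emph{class} of a monic polynomial $P$ coprime to $\mathfrak m$ is
$(P\bmod\mathfrak m,\ P/t^{\deg P})$. A character of this group is evaluated at
$P$ through its class, and is given the value $0$ if $P$ is not coprime to
$\mathfrak m$. We use the following form of the Riemann hypothesis for curves,
see \cite{weil} and \cite[\S~2]{gor}.

\begin{theorem}[Weil]\label{weil}
Every non-trivial character $\chi$ of $\mathcal G(\mathbb F,\mathfrak m,M)$
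satisfies
\[
\Big|\sum_{a\in\mathbb F}\chi(t-a)\Big|\le(\deg\mathfrak m+M)\sqrt{\#\mathbb F}.
\]
\end{theorem}

For $s\ge1$ and $V=(\#k_0)^s$, let $n(s)=(V^2+V+1)/\gcd(3,V-1)$. This is the
prime-to-$3$ part of $V^2+V+1$, and it is coprime to $V(V-1)$. Hence every
$n(s)$-th root of unity other than $1$ lies in
$\mathbb F_{V^3}\setminus\mathbb F_V$, and its degree over $k_0$ is divisible by
$3$. Counting these roots shows $n(s)\equiv1\pmod3$. Moreover $n(s)\mid n(ss')$
if $3\nmid s'$.

Fix $M\ge3$, and let $N$ be the fourth power of the characteristic. Then $N\ge16$
and $N\equiv1\pmod 3$. Choose $n_0=n(s_0)$ so large that a root of unity $\zeta$
of order $n_0$ has degree greater than $2M$ over $k$, and put
\[
\psi=1-t^{n_0}.
\]
Let $\pi'\in R$ be the minimal polynomial of $\zeta$, and let $\pi\in R$ be the
minimal polynomial of a root of $\psi(t)=\zeta$. Both have degree greater than $2M$.

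A monic irreducible polynomial over $k_0$ of degree divisible by $3$ is the
product of three distinct conjugate primes of $R$, and every element of $k_0$ is
a norm from $k$. So we can write
\[
\psi=(1-t)\Nm(Y),\qquad Y\in R,\qquad\pi'\mid\sigma^2Y.
\]
Put $\mathfrak m=\Nm(Y)\Nm(\pi)^N$ and $\mathcal G=\mathcal G(k,\mathfrak m,M)$.
Note that $\Nm(\pi)$ is coprime to $\psi$ and that $1-t$ does not divide
$\mathfrak m$.

\begin{proposition}\label{primes}
As $s\to\infty$, the number of prime factors of $1-\psi^{n(s)}$ in any given
class of $\mathcal G$ tends to infinity.
\end{proposition}

\begin{proof}
Let $\mathbb F=\mathbb F_{V^3}$ and $n=n(s)$. We count the $a\in\mathbb F$ for
which $\psi(a)^n=1$ and the norm $P_a\in R$ of $t-a$ from $\mathbb F[t]$ lies in
the given class. By orthogonality this leads to the sums
\[
\sum_{a\in\mathbb F}\chi(P_a)\,\eta(\psi(a)),
\]
where $\chi$ is a character of $\mathcal G$, and $\eta$ is a character of
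$\mathbb F^\times$ that is trivial on the $n$-th roots of unity, with $\eta(0)=0$.
Up to a fixed sign, $\psi(a)$ is the norm of $t-a$ from $\mathbb F[t]/\psi$ to
$\mathbb F$. So up to a constant factor of modulus one, the summand is the value
at $t-a$ of a character of $\mathcal G(\mathbb F,(1-t)\mathfrak m,M)$.

If $\eta\ne1$, this character is non-trivial on $(\mathbb F[t]/(1-t))^\times$. If
$\eta=1$ and $\chi\ne1$, it is non-trivial because the norm maps
$\mathcal G(\mathbb F,\mathfrak m,M)$ onto $\mathcal G$, the extension
$\mathbb F(t)/k(t)$ being unramified. By Theorem~\ref{weil}, our count is
$n/\#\mathcal G+O(V^{3/2})$, with an implied constant independent of $s$. Here
$n\ge V^2/3$. All but $O(V^{3/2})$ of the $a$ generate $\mathbb F$ over $k$. For
these $P_a$ is a prime factor of $1-\psi^n$, and each prime arises from at most
$s$ values of $a$.
\end{proof}

\subsection{A family of admissible pairs}

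Let $n=n(s_0s')$, where $s'$ is large and prime to~$3$. The polynomial $1-\psi^n$
has the root $0$ with multiplicity $n_0$. Its other roots $a$ are simple, and
their degrees over $k_0$ are divisible by $3$, since this holds for $\psi(a)$.
Therefore
\[
1-\psi^n=t^{n_0}\Nm(\pi)\Nm(X),
\]
where $X$ is a constant times a product of primes, one chosen freely from each of
the remaining $\sigma$-orbits. By Proposition~\ref{primes} we may assume that $X$
has a prime factor in every class of $\mathcal G$.

Let $P$ be $1$ or a prime factor of $X$, and put
\[
x=t^{(n_0N-1)/3}\,\Nm(\pi)\,(\sigma\pi)^{N-3}\,\Nm(X)^{(N-1)/3}\,X\cdot
\frac{\sigma P}{P},\qquad y=\psi^{(nN-1)/3}\,Y.
\]
Both have degree $\ell=(n_0nN-1)/3$, and
\[
t\,\Nm(x)=(1-\psi^n)^N,\qquad(1-t)\Nm(y)=\psi^{nN}.
\]
As $N$ is a power of the characteristic, \eqref{C1} holds. For the valuations we have
\begin{equation}\label{eq:val}
v_\pi(x_1)=1,\qquad v_\pi(x_2)=N-2.
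\end{equation}
At $\sigma\pi$ and $\sigma^2\pi$, the valuation of $x_2$ is $1$ and that of $x_1$
is positive. At every other prime factor of $x_2$, the valuations of
$x_0,x_1,x_2$ are positive and differ by at most one. The same holds for
$y_0,y_1,y_2$ at every prime factor of $y_2$. Thus \eqref{C2} holds.

Moreover $x_1^2/x_2$ is integral at all primes other than $\pi$, and $y_0^2/y_2$
is a polynomial. So the terms of order $j\ge2$ in \eqref{eq:hat} contribute only
at $\pi$. We arrive at
\begin{equation}\label{eq:formula}
\hat\xi(x,y)\equiv f_0\frac{y_1}{x_2}+f_0^*\frac{x_0}{y_2}
+f_1\big(H_1-[H_1]_Y\big)+f_1^*[H_2]_{\sigma^2Y}+[H_3]_\pi\pmod{R^3},
\end{equation}
where
\[
H_1=\frac{x_1y_1}{x_2y_0}=\frac{(1-t)\sigma Y}{Y}\cdot\frac{x_1}{x_2},\quad
H_2=\frac{x_0y_0}{x_1y_2}=\frac{Y}{\sigma^2Y}\cdot\frac{x_0}{x_1},\quad
H_3=\frac{y_1}{x_2}\sum_{j\ge2}f_j\Big(\frac{x_1}{y_0}\Big)^j.
\]
Here we used $[H_1]_{x_2}\equiv H_1-[H_1]_Y$. The point of \eqref{eq:formula} is
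that it involves polar parts only at the prime factors of the fixed modulus
$\mathfrak m$.

\subsection{Varying the prime $P$}

From now on $H_1,H_2,H_3$ denote the values for $P=1$. Let $h'$ be a unit modulo
$\pi'$ and $h$ a unit modulo $\pi^N$. Choose a prime $P\mid X$ with
\[
P\equiv1/h'\pmod{\pi'},\qquad P\equiv1/h\pmod{\pi^N},
\]
whose class is trivial at all other prime factors of $\mathfrak m$ and in the
second factor of $\mathcal G$. Replacing $1$ by $P$ multiplies $x_i$ by
$\sigma^{i+1}P/\sigma^iP$. This affects \eqref{eq:formula} as follows.
\begin{itemize}
\item The terms $y_1/x_2$, $x_0/y_2$ and $H_1$ have absolute value at most
$|t|^2$. They change by at most $|t|^{2-M}$.
\item The new value of $[H_1]_Y$ depends only on $h'$, as the poles are simple.
\item Modulo $\pi'\pi^N$ we have $\sigma P\equiv\sigma^2P\equiv1$. Hence
$[H_2]_{\pi'}$ becomes $[h'H_2]_{\pi'}$, and by \eqref{eq:val} the term
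$[H_3]_\pi$ becomes $[hH_3]_\pi$.
\item The polar parts of $H_2$ at the other prime factors of $\sigma^2Y$ do not
change.
\end{itemize}
Therefore, up to an error of at most $|t|^{2-M}$,
\begin{equation}\label{eq:vary}
\hat\xi(x,y)\equiv\xi^\circ+f_1J(h')+f_1^*[h'H_2]_{\pi'}+[hH_3]_\pi,
\end{equation}
where $\xi^\circ$ is independent of $h,h'$, and $J(h')\in K/R$ is independent of $h$.

By \eqref{C3}, the basis $f_2,f_3,f_1^*$ identifies $K^3/R^3$ isometrically with
$(K/R)^3$, and the third coordinates of $f_1$ and $H_3$ vanish. Let
$\mathcal T=K/(R+t^{-M}k[[1/t]])$, a space of dimension $M-1$ over $k$. We claim
that the right hand side of \eqref{eq:vary} takes every value in $\mathcal T^3$.

Since $H_2$ has a simple pole at $\pi'$, the polar part $[h'H_2]_{\pi'}$ runs
through all $a/\pi'$ with $a\ne0$ and $\deg a<\deg\pi'$. As $\deg\pi'>M$, these
cover $\mathcal T$. So we can choose $h'$ to give any third coordinate.

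It remains to show that $[hH_3]_\pi$ takes every value in $\mathcal T^2$.
Consider the $k$-linear map $R\to\mathcal T^2$, $h\mapsto[hH_3]_\pi$, and let
$H^{(2)},H^{(3)}$ be the coordinates of $H_3$ with respect to $f_2,f_3$. Suppose
the map is not onto. Then there are $a_2,a_3\in R$ of degree less than $M$, not
both zero, such that the coefficient of $t^{-1}$ in
$[h(a_2H^{(2)}+a_3H^{(3)})]_\pi$ vanishes for every $h\in R$. Taking for $h$ the
powers of $t$, we see that $a_2H^{(2)}+a_3H^{(3)}$ is $\pi$-integral. But with
$\rho=x_1/y_0$ we have, $\pi$-adically,
\[
a_2H^{(2)}+a_3H^{(3)}=\frac{y_1}{x_2}\big(a_2\rho^2+a_3\rho^3+O(\rho^4)\big).
\]
A non-zero polynomial of degree less than $M$ is prime to $\pi$. So by
\eqref{eq:val} this expression has valuation $4-N$ or $5-N$. Both are negative,
a contradiction.

Thus the map is onto. Its kernel has codimension less than $2M<\deg\pi$, so it is
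not contained in $\pi R$. Hence every fibre contains some $h$ prime to $\pi$, and
the claim follows.

We have shown that every point of $K^3/R^3$ is within $|t|^{2-M}$ of some
$\hat\xi(x,y)$. Since $M$, and then $s'$, can be taken arbitrarily large,
Lemma~\ref{L2} is proved.

\section{Deduction of Theorem~\ref{T1} from Lemmas~\ref{L1} and~\ref{L2}}

Let $\Sigma_a$ be the set of $\xi\in K^3$ for which \eqref{eq:goal} holds with
$Q=|t|^a$. It is invariant under translation by $R^3$. It is also open, since
\eqref{eq:goal} involves finitely many $q$ and $\Vert\cdot\Vert$ is locally
constant outside $R$. By the two lemmas, $\bigcup_{a\ge a_0}\Sigma_a$ is dense
for every $a_0$. The left hand side of \eqref{eq:goal} is zero or a power of
$|t|$, so
\[
\Theta=\bigcap_{a_0\ge1}\ \bigcup_{a\ge a_0}\Sigma_a.
\]
By Baire's Theorem this is a dense $G_\delta$ set. \qed

\section{Open problems}\label{open}

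We used that $\#k$ is a cube in order to have the automorphism $\sigma$.
Characteristic $3$ is excluded because \S~\ref{proofL2} needs a power of the
characteristic that is congruent to $1$ modulo $3$.

\begin{problem}
Does Theorem~\ref{T1} hold for every finite field, in particular for $\mathbb F_2$?
\end{problem}

Our construction is tied to the three-term relation $U_0+U_1+U_2=0$.

\begin{problem}
Is there a finite field over which ULC fails for four variables?
\end{problem}

For real numbers Problem~\ref{P1} remains open. A real version of
Proposition~\ref{forms} would give infinitely many inequivalent products of three
linear forms whose normalized minima are bounded away from zero. The conjecture
of Cassels and Swinnerton-Dyer~\cite{csd} predicts that there is no such family.
So we do not regard Theorem~\ref{T1} as evidence for real counterexamples. It
does show that any proof of ULC for three real numbers has to use a property of
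$\mathbb Z\subseteq\mathbb R$ which fails for
$\mathbb F_8[t]\subseteq\mathbb F_8((1/t))$.

\end{document}
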